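# Large occupation numbers of ultracold bosons in regular optical lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** The probability $p(n)$ of finding $n$ bosons on one site of the Bose-Hubbard model is determined for large $n$, at arbitrary tunneling and repulsion, in any dimension $d$ and uniformly in the lattice size. In the ground state, $-\ln p(n)$ lies between two constant multiples of $n^{1+1/d}$, in the Mott insulator as well as in the superfluid. At finite temperature this law crosses over to $n^{(d+2)/(d+1)}(\ln n)^{d/(d+1)}$, with a prefactor that is obtained exactly and does not depend on the tunneling. The same laws govern the error caused by truncating the local Hilbert space. The results replace the known exponential upper bounds by matching upper and lower bounds.

**Contents.** 1. Introduction. 2. Basic definitions. 3. Particle-number distribution. 4. Upper bounds. 5. Lower bounds. 6. Truncation of the local Hilbert space. 7. Concluding remarks.

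## 1. Introduction

Bosonic atoms in deep optical lattices realize the Bose-Hubbard model and its transition from the superfluid to the Mott insulator [1-3]. The statistics of the occupation numbers is one of the basic characteristics of these phases, and it can be probed with single-site resolution [4]. It also matters for computations, because exact diagonalization and the density-matrix renormalization group are usually run with at most $M$ bosons per site (see, e.g., Ref. [5]).

Krutitsky's review [1] gives the on-site distribution in closed form for the ideal gas and for vanishing tunneling. It also presents fourth-order strong-coupling formulas for deviations of up to two particles from the filling, numerical data for occupations up to three, and the Gutzwiller approximation. Related Monte Carlo and high-order perturbative studies can be found in Refs. [6,7]. None of these approaches controls large occupations when both tunneling and interaction are present.

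The rigorous results known to us are one-sided. Kim and Kuwahara [8] proved that the tail decays at least exponentially in the ground states of a wide class of bosonic Hamiltonians, which includes the present one. Tong, Kuwahara and Gong [9] bounded the local moments at high temperature, and this was extended to long-range models in Ref. [10]. Local moment bounds also enter the construction of infinite-volume equilibrium states [11].

Here we determine the true decay law for the standard Bose-Hubbard model. No spectral gap, weak tunneling or high temperature is assumed. Two ideas are borrowed. The first is to bound density matrices of repulsive particles by a few-body problem, as in Ginibre's path integrals [12] and the Schrödinger inequalities of Ref. [13]. The second is that a large density fluctuation in a ground state costs a space-time volume, which is familiar from the emptiness formation probability [14,15].

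The paper is organized as follows. Section 2 introduces the model, and Section 3 states the results and compares them with the solvable limits. Upper and lower bounds are derived in Sections 4 and 5. Section 6 deals with the cutoff of the occupation numbers.

## 2. Basic definitions

### 2.1. Hamiltonian and equilibrium states

We consider a hypercubic lattice $\Lambda$ of $L^d$ sites, $L\ge3$, with periodic boundary conditions. Energies are measured in units of the repulsion $U>0$, so that $\beta=U/k_{\rm B}T$. The Hamiltonian, including the chemical potential, is

$$
H=-J\sum_{\langle xy\rangle}(a_x^\dagger a_y+a_y^\dagger a_x)+\sum_xV(\hat n_x),\qquad V(\nu)=\frac{\nu(\nu-1)}2-\mu\nu ,\tag{1}
$$

with $J>0$. We write $p(n)$ for the probability that $\hat n_0=n$. Two kinds of states are studied:

- the grand-canonical state with $\mu>-2dJ$ and $\beta_0\le\beta\le\infty$, where $\beta_0>0$ is arbitrary and $\beta=\infty$ denotes the limit at fixed $L$;
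- the ground state of $N$ bosons, with $N/L^d$ in a fixed compact subset of $(0,\infty)$.

Both are limits of Gibbs states $e^{-\beta H}/\mathcal Z$ on the finite-dimensional space of **at most** $N$ bosons. In the first case we let $N\to\infty$. All traces converge, because $H$ grows quadratically with the total particle number.

In the second case, let $E_{N'}$ be the lowest energy of $N'$ bosons at $\mu=0$. Multiplying the corresponding wavefunction by a constant orbital gives

$$
E_{N'+1}\le E_{N'}-2dJ+N'/L^d .
$$

This trial function need not be symmetrized, since the ground state of labeled particles is positive and unique, hence symmetric. With $\mu=1+N/L^d-2dJ$, the limit $\beta\to\infty$ therefore selects the $N$-particle ground state. Our estimates are uniform in $N$ and $\beta$, so they survive both limits.

For use in Section 6, we allow in the grand-canonical case the additional term

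$$
V(\nu)\to V(\nu)+s(\nu-M)_+,\qquad s\ge0,\quad M\ge1,\tag{2}
$$

where $z_+=\max(z,0)$. The upper bounds will hold for all $s\ge0$ and the lower bounds for $0\le s\le1$, uniformly in $M$. Since $V$ is convex and $V(0)=0$,

$$
V(\nu+\nu')-V(\nu)\ge V(\nu').\tag{3}
$$

The filling $\rho=\langle\hat n_0\rangle$ exceeds a constant $\rho_0>0$. For fixed $N$ this is our assumption. In the grand-canonical case, a product of states $\sqrt{1-\eta}\,|0\rangle+\sqrt\eta\,|1\rangle$ bounds the grand potential per site from above by $-\eta[\mu+2dJ(1-\eta)]$, which is negative for small $\eta$. The grand potential per site is also at least

$$
-(\mu+2dJ)\rho-\beta_0^{-1}\left[(1+\rho)\ln(1+\rho)-\rho\ln\rho\right],
$$

and this tends to zero with $\rho$. The two bounds keep $\rho$ away from zero.

### 2.2. Sums over paths

For $n$ labeled particles at positions $X=(x_1,\dots,x_n)$, let $\nu_x(X)$ be the number of them at site $x$. Their Hamiltonian is

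$$
(hf)(X)=-J\sum_{X'\sim X}f(X')+W(X)f(X),\qquad W(X)=\sum_xV(\nu_x(X)),\tag{4}
$$

where $X'\sim X$ means that one particle has moved to a neighboring site. The kernel $e^{-th}(X',X)$ is a sum over continuous-time paths. A path has weight $J$ for each hop, times $\exp(-\int_0^tW\,du)$, and the hopping times are integrated over. We need two consequences.

First, $e^{-tH}$ has nonnegative entries in the Fock basis, and they can only decrease when bonds are removed. For $B\subset\Lambda$, let $H_B$ contain the sites and bonds inside $B$. Then, entry by entry,

$$
e^{-tH}\ge e^{-tH_B}\otimes e^{-tH_{B^c}}.\tag{5}
$$

Second, if $X$ and $X'$ have occupation numbers $m=(m_x)$ and $m'$, then

$$
\langle m'|e^{-tH}|m\rangle\ge e^{-th}(X',X).\tag{6}
$$

Indeed, with $m!=\prod_xm_x!$, the left side equals $\sqrt{m!\,m'!}/n!$ times the sum of the kernel over all labelings of both configurations. By permutation symmetry, this sum is at least $(n!/m!)\,e^{-th}(X',X)$, and also at least $(n!/m'!)\,e^{-th}(X',X)$. The geometric mean gives Eq. (6).

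We also use the Golden-Thompson and Peierls-Bogoliubov inequalities [16] for Hermitian operators:

$$
{\rm Tr}\,(e^Ae^{A'})\ge{\rm Tr}\,e^{A+A'},\qquad {\rm Tr}\,e^{-\beta H-A}\ge\mathcal Z\,e^{-\langle A\rangle}.\tag{7}
$$

## 3. Particle-number distribution

### 3.1. Simple special cases

In the ground state of the infinite ideal gas the distribution is Poissonian, so $-\ln p(n)\simeq n\ln n$. For $J=0$ and $T>0$ it is a single-site Boltzmann distribution, so $-\ln p(n)\simeq\beta n^2/2$ (Sections 6.1 and 6.2 of Ref. [1]). Neither law remains valid when both $J$ and $U$ are positive.

### 3.2. Arbitrary tunneling and interaction

Constants $c,C$, and those implied by $O(\cdot)$, may depend on $d$, $J$, $\beta_0$ and on $\mu$ or the range of fillings. In statement A they may also depend on $K$. They never depend on $n$, $\beta$ or $L$. We assume $L\ge Cn^{1/d}$ for a sufficiently large $C$, so the thermodynamic limit is included.

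**A. Quantum regime.** *For every $K>0$ there are $c,C,n_*>0$ such that, for $n_*\le n\le K\beta^d$,*

$$
e^{-Cn^{1+1/d}}\le p(n)\le\sum_{\nu\ge n}p(\nu)\le e^{-cn^{1+1/d}}.\tag{8}
$$

*In the ground states of Section 2.1, this holds for all $n\ge n_*$.*

**B. Thermal regime.** *In the grand-canonical state, put $\lambda=\frac1{d+1}\ln(n/\beta^d)$. As $\lambda\to\infty$, uniformly in $\beta\ge\beta_0$,*

$$
-\ln p(n)=\frac{d+1}{d+2}\,\big[(d+1)!\,\beta\big]^{\frac1{d+1}}\;n^{\frac{d+2}{d+1}}\;\lambda^{\frac d{d+1}}\left[1+O\!\left(\frac{\ln\lambda}\lambda\right)\right].\tag{9}
$$

*The same formula holds for $\sum_{\nu\ge n}p(\nu)$.*

**C. Cutoff.** *Let $f$ and $f_M$ be the grand potentials per site without and with the constraint $\hat n_x\le M$. With $n=M+1$, the difference $f_M-f$ obeys the same estimates (8) and (9) as $p(n)$.*

Since $K$ is arbitrary, A and B together give the order of $-\ln p(n)$ for all large $n$ and all $\beta\ge\beta_0$. For example, a chain has a Gaussian tail in its ground state, while at fixed $T>0$

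$$
-\ln p(n)\simeq\tfrac23\sqrt{\beta\,n^3\ln n}\qquad(d=1).
$$

The mechanism behind these laws is transport in imaginary time. In the ground state, $n$ particles must be collected from distances of order $n^{1/d}$. At finite temperature it is cheaper to keep them in a dense pile for most of the time $\beta$ and to gather them on one site only briefly. The next two sections turn this picture into a proof.

## 4. Upper bounds

### 4.1. Reduction to an $n$-body problem

Let $\mathbf 0=(0,\dots,0)$ and define

$$
S(t)=\sum_{X}e^{-th}(\mathbf 0,X).
$$

We first show that, for $0<t\le\beta/2$,

$$
\langle a_0^{\dagger n}a_0^n\rangle\le S(t)^2\,\langle(\hat n_0+n)^n\rangle.\tag{10}
$$

For $a_X=a_{x_1}\cdots a_{x_n}$, the commutation relations give

$$
[H,a_X]=J\sum_{X'\sim X}a_{X'}-\sum_x\big[V(\hat n_x+\nu_x)-V(\hat n_x)\big]a_X .
$$

By Eq. (3), the diagonal operator in front of the last $a_X$ is at least $W(X)$. The matrices

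$$
A_X(u)=e^{-(\beta/2-u)H}a_X\,e^{-uH},\qquad 0\le u\le\beta/2,
$$

are products of factors with nonnegative entries. Hence, entry by entry in the Fock basis,

$$
\frac{dA_X}{du}\le J\sum_{X'\sim X}A_{X'}-W(X)A_X .
$$

The right side is $-h$ acting on the index $X$. Since $e^{-th}$ is nonnegative, integration yields

$$
0\le A_{\mathbf 0}(\beta/2)\le\sum_Xe^{-th}(\mathbf 0,X)\,A_X(\beta/2-t).\tag{11}
$$

We now take Hilbert-Schmidt norms. On the left, $\|A_{\mathbf 0}(\beta/2)\|^2=\mathcal Z\langle a_0^{\dagger n}a_0^n\rangle$. In the eigenbasis of $H$, $\|A_X(u)\|^2$ is a positive sum of exponentials in $u$, so it is convex and is bounded by its values at the endpoints. These are at most $\mathcal Z\langle a_Xa_X^\dagger\rangle$ and $\mathcal Z\langle a_X^\dagger a_X\rangle$.

Both operators are diagonal and bounded by $\prod_i(\hat n_{x_i}+n)$. By Hölder's inequality and translational invariance, the mean of this product is at most $\langle(\hat n_0+n)^n\rangle$. This proves Eq. (10).

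The moment on the right of Eq. (10) can be eliminated. For every integer $\nu\ge0$,

$$
(\nu+n)^n\le e\,\nu(\nu-1)\cdots(\nu-n+1)+(2n)^{2n}.
$$

For $\nu<3n^2$ the last term suffices. For $\nu\ge3n^2$ we use $(\nu+n)^n\le(\nu-n)^ne^{2n^2/(\nu-n)}\le e(\nu-n)^n$. Therefore, whenever $S(t)^2\le1/(2e)$,

$$
\sum_{\nu\ge n}\binom\nu n p(\nu)\le\langle a_0^{\dagger n}a_0^n\rangle\le2(2n)^{2n}S(t)^2.\tag{12}
$$

### 4.2. Spreading of repelling particles

Let $|x|$ be the $\ell^1$ distance from the origin. For $\alpha,R>0$, introduce the profile $v_x=(\alpha/t)(R-|x|)_+$. From $\nu_x^2/2\ge v_x\nu_x-v_x^2/2$ we get

$$
W(X)\ge\sum_{i=1}^nv_{x_i}-\frac12\sum_xv_x^2-\left(\mu+\frac12\right)n ,
$$

which decouples the particles.

A particle that starts at the origin and makes $j$ hops stays within distance $j$. Along its path, $\int_0^tv\,du\ge\alpha(R-j)$. Its paths thus have total weight at most

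$$
\sum_{j\ge0}\frac{(2dJt)^j}{j!}e^{-\alpha(R-j)}=\exp(2dJte^\alpha-\alpha R).
$$

It follows that $S(t)\le\bar S$, where

$$
-\ln\bar S=n\alpha R-\frac{\alpha^2}{2t}Q(R)-nt\left(2dJe^\alpha+\mu+\frac12\right),\tag{13}
$$

$$
Q(R)=\sum_{x\in\mathbb Z^d}(R-|x|)_+^2=\frac{2^{d+1}R^{d+2}}{(d+2)!}+O(R^{d+1}),\qquad R\ge1.\tag{14}
$$

### 4.3. Choice of the parameters

Put $b=2dJe+|\mu|+1/2$.

*Second moment.* Take $\alpha=1$, $t=\beta_0/2$ and $R=1+bt$. Then $-\ln\bar S\ge n-C$. Applying Eq. (12) to one sufficiently large fixed $n$ gives

$$
\langle\hat n_0^2\rangle\le C,\tag{15}
$$

uniformly in $\beta\ge\beta_0$, $L$, $N$, $s$ and $M$.

*Quantum regime.* Take $\alpha=1$, $R=\varepsilon n^{1/d}$ and $t=R/(4b)$. Choose $\varepsilon$ so small that

$$
8b\,(3\varepsilon)^d\le1,\qquad \varepsilon K^{1/d}\le2b .
$$

The second condition ensures $t\le\beta/2$. For large $n$ we have $R\ge1$ and $Q(R)\le3^dR^{d+2}$, so each negative term in Eq. (13) is at most $nR/4$ in size. Thus $\bar S^2\le\exp(-\varepsilon n^{1+1/d})$. The prefactor in Eq. (12) is only $e^{O(n\ln n)}$, and the upper bound in Eq. (8) follows.

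*Thermal regime.* Define

$$
R=\frac12\left[\frac{(d+1)!\,\beta n}\lambda\right]^{1/(d+1)},\qquad I=2\,\frac{d+1}{d+2}\,n\lambda R.\tag{16}
$$

The quantity $I$ is the leading term in Eq. (9). Since $\beta e^\lambda=(\beta n)^{1/(d+1)}$ and $\beta\ge\beta_0$, for large $\lambda$ we have

$$
\beta+\lambda+\ln n+\frac{\beta e^\lambda}\lambda=O(R),\qquad \ln\frac n{R^d}=\lambda+O(\ln\lambda).\tag{17}
$$

Equations (14) and (16) also give

$$
\frac\lambda\beta\,Q(R)=\frac{nR}{d+2}\left[1+O(1/R)\right].\tag{18}
$$

Take $t=\beta/2$ and $\alpha=\lambda-\ln\lambda$. By Eqs. (17) and (18),

$$
-\ln\bar S\ge n\lambda R-\frac{n\lambda R}{d+2}-O(nR\ln\lambda).
$$

Equation (12) now yields

$$
\sum_{\nu\ge n}p(\nu)\le\exp\left[-I+O(nR\ln\lambda)\right].\tag{19}
$$

## 5. Lower bounds

Throughout this section, $0\le s\le1$ and $B=\{-r,\dots,r\}^d$ with an integer $r\ge1$ and $L>2r+1$. Since $|\langle a_x^\dagger a_y+a_y^\dagger a_x\rangle|\le2\langle\hat n_0\rangle$, Eq. (15) implies

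$$
\langle H_{B^c}-H\rangle\le C|B|.\tag{20}
$$

### 5.1. Transport to a single site

Let $m$ be a Fock configuration in $B$. Select $\ell$ of its particles, let $D$ be the sum of their distances from the origin, and let $m'$ be the configuration in which they have all been moved to the origin. For $\sigma>0$, put $t_\sigma=\sigma\sum_{j=1}^rj^d$. We claim that

$$
-\ln\langle m'|e^{-t_\sigma H_B}|m\rangle\le D\left(\ln\frac1{J\sigma r^d}\right)_{\!+}+d^2\ell r+C\sigma r^{d+1}\sum_xm_x^2.\tag{21}
$$

By Eq. (6), applied to $B$, it suffices to exhibit a family of labeled paths with this total weight.

Divide the time into stages $j=r,r-1,\dots,1$ of durations $\sigma j^d$. In stage $j$, a selected particle that started at $x$ moves from $x^{(j)}$ to $x^{(j-1)}$, where

$$
x^{(j)}_i={\rm sgn}(x_i)\,\lfloor|x_i|\,j/r\rfloor,\qquad i=1,\dots,d.
$$

Each coordinate changes by at most one in each stage, and the particle makes exactly $|x|$ hops in total. The remaining particles stay at rest.

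*Hopping weight.* Each required hop may occur at any time within its stage, so it contributes $J\sigma j^d$. We write

$$
-\ln(J\sigma j^d)=-\ln(J\sigma r^d)+d\ln(r/j).
$$

There are at most $d$ hops per particle and stage, and $\sum_{j=1}^r\ln(r/j)\le r$. This gives the first two terms of Eq. (21).

*Interaction.* During stage $j$, each coordinate of a selected particle differs by at most $2$ from that of $jx/r$. A given site $y$ can therefore hold selected particles from at most $(5r/j)^d$ starting sites. Let $u_{xy}$ be the number of selected particles from $x$ that are at $y$. The Cauchy-Schwarz inequality gives

$$
\sum_y\Big(\sum_xu_{xy}\Big)^2\le(5r/j)^d\sum_{x,y}u_{xy}^2\le(5r/j)^d\sum_xm_x^2 .
$$

Including the resting particles increases this bound by at most a factor of four. Since $V(\nu)\le C\nu^2$, each of the $r$ stages contributes at most $C\sigma r^d\sum_xm_x^2$ to $\int W\,du$. This proves Eq. (21).

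### 5.2. Thermal regime

Here $N=\infty$. Take $R$ from Eq. (16) and $r=\lceil R\rceil$.

We first detach the box. Apply the second inequality (7) to $H_{B^c}+\sum_{x\in B}\hat n_x$, whose partition function is $\mathcal Z_{B^c}(1-e^{-\beta})^{-|B|}$. Together with Eqs. (15) and (20), this gives $\mathcal Z_{B^c}\ge\mathcal Z e^{-C\beta|B|}$. If $m'$ has $n$ particles at the origin and none elsewhere in $B$, Eq. (5) then yields

$$
p(n)\ge e^{-C\beta|B|}\,\langle m'|e^{-\beta H_B}|m'\rangle .\tag{22}
$$

By Eq. (17), $\beta|B|=O(nR)$.

Next, consider the pyramid $(2\lambda/\beta)(R-|x|)_+$. Since

$$
\sum_x(R-|x|)_+=\frac{2^dR^{d+1}}{(d+1)!}+O(R^d),
$$

its total mass is $n[1+O(1/R)]$. We rescale it to mass $n$ and round each entry up or down, obtaining a configuration $m$ of exactly $n$ particles in $B$.

The relative errors in the following two sums are $O(1/R+R^d/n)=O(1/\lambda)$. Using Eq. (18) and $|x|=R-(R-|x|)$, we find

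$$
D=\sum_x|x|m_x=\frac{d\,nR}{d+2}\left[1+O(1/\lambda)\right],\qquad
\frac\beta2\sum_xm_x^2=\frac{2n\lambda R}{d+2}\left[1+O(1/\lambda)\right].\tag{23}
$$

We move all particles and set $\sigma=1/n$. Then $t_\sigma=O(\beta/\lambda)<\beta/2$ for large $\lambda$, and $\sum_xm_x^2=O(n^2/R^d)$. Equations (17) and (21) give

$$
\langle m'|e^{-t_\sigma H_B}|m\rangle\ge e^{-\lambda D-O(nR\ln\lambda)}.
$$

For the remaining time we keep only the path without hops:

$$
\langle m|e^{-(\beta-2t_\sigma)H_B}|m\rangle\ge\exp\Big[-\frac\beta2\sum_xm_x^2-O(\beta n)\Big].
$$

The matrix element in Eq. (22) is at least the square of the first expression times the second. Hence

$$
-\ln p(n)\le2\lambda D+\frac\beta2\sum_xm_x^2+O(nR\ln\lambda)=I+O(nR\ln\lambda).
$$

Together with Eq. (19), this proves statement B.

### 5.3. Quantum regime

At low temperature the box cannot be detached for the whole time $\beta$. We detach it only for a time of order $r$ and use the particles that it already contains.

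Let $r$ be the smallest integer with $\rho_0|B|\ge2n$, so that $|B|$ is of order $n$. Put $\sigma=\varepsilon/r^d$ and $t=t_\sigma$, which gives $\varepsilon r/(d+1)\le t\le\varepsilon r$. Since $n\le K\beta^d$, we can fix $\varepsilon$ so that $t\le\beta/4$. For $n\ge n_*$ we also have $t\ge1$.

For a configuration $m$ in $B$, define

$$
z_m=\mathcal Z^{-1}\,{\rm Tr}\left[\big(|m\rangle\langle m|\otimes e^{-2tH_{B^c}}\big)e^{-(\beta-2t)H}\right].
$$

Write $e^{-\beta H}=e^{-tH}e^{-(\beta-2t)H}e^{-tH}$ and apply Eq. (5) to the outer factors. If $m'$ has the same particle number as $m$ and $m'_0=n$, then

$$
p(n)\ge\langle m'|e^{-tH_B}|m\rangle^2\,z_m .\tag{24}
$$

It remains to find a suitable $m$ for which $z_m$ is not too small.

Equation (5), with the vacuum in $B$, gives $\mathcal Z_{B^c}\le\mathcal Z$. Hölder's inequality for traces, with exponents $\beta/(2t)$ and $\beta/(\beta-2t)$, therefore gives $z_m\le1$.

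Now put $w(m)=\sum_{x\in B}(m_x^2-\gamma m_x)$ with $\gamma>0$, and regard $w$ as a diagonal operator. The two inequalities (7), followed by Eqs. (15) and (20), give

$$
\sum_me^{-2tw(m)}z_m\ge e^{-2t\langle w+H_{B^c}-H\rangle}\ge e^{2t|B|(\gamma\rho_0-C_1)},
$$

where $C_1>0$ does not depend on $\gamma$. Choosing $\gamma=2(C_1+2)/\rho_0$, we get

$$
\sum_me^{-2tw(m)}z_m\ge e^{t|B|\gamma\rho_0}\,e^{4t|B|}.\tag{25}
$$

Call $m$ *regular* if $\sum_xm_x\ge n$ and $\sum_xm_x^2\le2\gamma^2|B|$. The other configurations contribute little to Eq. (25). To see this, we use $z_m\le1$, $t\ge1$, $\sum_{\nu\ge0}e^{-\nu^2/2}<2$, and

$$
w(m)\ge\frac12\sum_xm_x^2-\frac12\gamma^2|B|.\tag{26}
$$

- Configurations with fewer than $n\le\rho_0|B|/2$ particles contribute at most $e^{t|B|\gamma\rho_0}\,2^{|B|}$.
- Configurations with $\sum_xm_x^2>2\gamma^2|B|$ have $w(m)\ge\frac14\sum_xm_x^2$ by Eq. (26), and contribute at most $2^{|B|}$.

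Thus the regular configurations contribute at least $1$. On the other hand, Eq. (26) shows that $\sum_me^{-2tw(m)}\le e^{t\gamma^2|B|}2^{|B|}$. Some regular $m$ must then satisfy

$$
z_m\ge e^{-Ct|B|}\ge e^{-C'n^{1+1/d}}.
$$

For this configuration, $m_0\le\gamma\sqrt{2|B|}\le n$ when $n$ is large. We select $n-m_0$ particles from the other sites and move them to the origin. Since $D\le drn$ and $\sigma r^d=\varepsilon$, the right side of Eq. (21) is $O(nr)=O(n^{1+1/d})$. Substitution into Eq. (24) gives the lower bound in Eq. (8) and completes the proof of statement A.

## 6. Truncation of the local Hilbert space

Let $\beta<\infty$ and $n=M+1$. As $s\to\infty$, the term (2) removes all paths that violate the constraint $\hat n_x\le M$. Differentiating the grand potential with respect to $s$, we obtain

$$
f_M-f=\int_0^\infty\langle(\hat n_0-M)_+\rangle_s\,ds .\tag{27}
$$

The integrand is at least $p_s(n)$. Restricting the integral to $0\le s\le1$ and using Section 5 gives the lower bounds in statement C.

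For the upper bounds, note that $(\nu-M)_+\le\binom\nu n$, so Eq. (12) bounds the integrand. We need in addition some decay in $s$.

The paths contributing to $S(t)$ start with all $n$ particles on one site. They carry the extra energy $s$ until the time $\tau$ of the first hop. In Section 4.2 each hop was assigned the weight $Je^\alpha$. After normalization, the hops form a Poisson process of rate $\omega=2dJne^\alpha$. Retaining the extra energy therefore gives

$$
S(t)\le\bar S\;\mathbb E\,e^{-s\min(\tau,t)}\le\bar S\left(\frac\omega{\omega+s}+e^{-st}\right).
$$

Equations (12) and (27) now imply

$$
f_M-f\le2(2n)^{2n}\,\bar S^2\left(2\omega+\frac1t\right).
$$

For both choices of parameters in Section 4.3, the last factor is polynomial in $n$ and does not affect the estimates. The bounds are uniform in $\beta$, so they extend to the ground-state energy. This proves statement C.

Consequently, the smallest cutoff that gives the grand potential per site of the infinite lattice to accuracy $\delta\to0$ scales as

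$$
M\asymp\left(\ln\frac1\delta\right)^{\frac d{d+1}}\quad(T=0),\qquad
M\asymp\left(\ln\frac1\delta\right)^{\frac{d+1}{d+2}}\left(\ln\ln\frac1\delta\right)^{-\frac d{d+2}}\quad(\text{fixed }T>0).
$$

Here $\asymp$ means that the ratio of the two sides stays between positive constants.

## 7. Concluding remarks

We have obtained matching bounds on the on-site distribution of the Bose-Hubbard model at large occupation numbers, for all positive tunneling and repulsion. The tail is always thinner than the exponential bound of Ref. [8] and the Poisson law of the ideal gas. At any finite temperature it is also much heavier than the Gaussian tail of isolated sites, however small $J>0$ is. The crossover between the quantum and thermal laws occurs at $n$ of order $(U/k_{\rm B}T)^d$, with a coefficient that depends on the other parameters.

The results have definite limits. In the ground state we have fixed the exponent, but not the prefactor, and we have not shown that $-n^{-1-1/d}\ln p(n)$ converges. The relative correction in Eq. (9) decreases only logarithmically, so that formula does not replace numerical calculations at small $n$. Finally, the exponents are the same in the Mott insulator and in the superfluid, so they give no information on the position of the transition. Whether the ground-state prefactor is singular at the transition remains open.
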